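\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Esq}{E_{\mathrm{sq}}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\ev}[1]{\langle #1\rangle}

\theoremstyle{plain}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{lemma}[definition]{Lemma}
\numberwithin{equation}{section}

\title{Relative entropy and the energy cost of\\ entanglement extraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

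\begin{document}

\maketitle

\begin{abstract}
Given any chiral conformal net with central charge $c$, we bound the entanglement that can be drawn from the vacuum by local operations and classical communication between an interval of length $\ell$ and its complement. If the protocol runs through states of finite energy and leaves the energy $E$ in the field, its output has squashed entanglement at most $\frac c6\log(1+18\pi\ell E/c)+\frac c2$. This proves, for these theories, the exponential cost of entanglement extraction predicted by B\'eny, Chubb, Farrelly and Osborne. Logarithmic growth is attained in every net, and the coefficient $c/6$ is attained for free currents and lattice nets. The proof rests on a strong subadditivity theorem for the vacuum-subtracted entropy, which we obtain from half-sided modular inclusions.
\end{abstract}

\section{Introduction}

The vacuum of a quantum field contains infinitely much entanglement between a region and its complement. Two parties who control these regions can draw from it any entangled state they wish, while changing the state of the field by an arbitrarily small amount in norm \cite{LSWW}. This follows from the type III$_1$ property of the local algebras, and it says nothing about the energy that the operation requires.

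B\'eny, Chubb, Farrelly and Osborne \cite{BCFO} posed the energy problem as follows. Alice and Bob move entanglement from a ground state into their ancillas by local operations and classical communication, LOCC. The cost is the energy $E$ left in the system. By counting degrees of freedom on a lattice, these authors predicted that in one space dimension the cost of $m$ EPR pairs is
\[
E\sim e^{Km}\,,
\]
with $K$ inversely proportional to the central charge. The optimal cost is known when one pair of modes is swapped out of a system with quadratic Hamiltonian \cite{HJ}, see also \cite{TYH}. To our knowledge, the exponential law has not been proved for a quantum field in the continuum. The usual argument, that LOCC cannot increase the entanglement entropy, is not available there because this entropy is infinite.

In this paper we prove the law for all chiral conformal nets, interacting or not. Let Alice control an interval $A$ of length $\ell$ and Bob its complement. We call a protocol \emph{regular} if the mean conformal energy is finite after each of its rounds. No bound is imposed on these intermediate energies, on the number of rounds, or on the dimension of the ancillas, and the operations may reach up to the endpoints of $A$. Our main result is that the output $\rho$ of a regular protocol of cost $E$ satisfies
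\begin{equation}\label{main}
\Esq(\rho)\le \frac c6\log\Big(1+\frac{18\pi\ell E}{c}\Big)+\frac c2\,.
\end{equation}
Here $\Esq$ is the squashed entanglement, an upper bound for the distillable entanglement. In particular, $m$ EPR pairs cost at least $\frac{c}{18\pi\ell}(e^{-3}\,2^{6m/c}-1)$.

The substitute for the entanglement entropy is the vacuum-subtracted entropy
\[
\Sigma(I)=K(I)-S(I)
\]
of Casini \cite{Ca}. Here $S(I)$ is Araki's relative entropy with respect to the vacuum on the interval $I$, and $K(I)$ is the modular energy contained in $I$. (The range of $K(I)$ alone at given energy is studied in \cite{BW}.) On states of finite energy $\Sigma$ is finite and, once the ancillas are included, LOCC can only decrease it on average. The problem is then to bound $\Sigma$ from below.

The key point is that $\Sigma(I)+\frac c6\log|I|$ is strongly subadditive. With a cutoff this is the familiar inequality behind the entropic $c$-theorem \cite{CH}, but no cutoff is at our disposal. We derive it instead from the ant formula, which identifies the derivative of the relative entropy along a half-sided modular inclusion with a minimal energy. This formula was proposed by Wall \cite{Wa} and proved by Ceyhan and Faulkner \cite{CF}, see also \cite{HL}; we use it in the general form due to Faulkner \cite{Fa}. The term $\frac c6\log|I|$ comes from the energy inequality of Fewster and Hollands \cite{FH}.

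In the last section we show that regularity is automatic, given finite final conformal energy, when there is no communication. We also construct protocols whose yield grows as $\log E$ in every net, and as $\frac c6\log E$ for free currents and lattice nets. We make no claim about protocols with communication that pass through states of infinite energy. Among two-dimensional theories we cover the products of two chiral nets, and we do not treat higher dimensions.

\section{Entropy and energy in conformal nets}

This section contains the entropy inequalities for a single state. Protocols will enter only in Section \ref{Ext}. Logarithms are natural.

\subsection{Conformal nets and the stress-energy tensor}

Let $\cA$ be a non-trivial, local, diffeomorphism covariant net of von Neumann algebras on $S^1$, acting irreducibly on a separable Hilbert space $\cH$. We denote by $\Omega$ the vacuum vector, by $\omega$ the vacuum state, by $U$ the projective representation of the diffeomorphism group and by $L_0$ the conformal Hamiltonian. The interval running from $p$ to $q$ in the positive direction is $(p,q)$, and $I'$ is the interior of the complement of $I$. We shall use the following facts, see \cite{GF,CaW,MTW}.
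\begin{itemize}
\item $\Omega$ is cyclic and separating for $\cA(I)$, and $\cA(I)'=\cA(I')$. If $\gamma$ is the identity on $I$, then $U(\gamma)\in\cA(I)'$.
\item $\cA(I)$ is a hyperfinite factor of type III$_1$, generated by the algebras of the relatively compact subintervals of $I$. The algebras of intervals that shrink to a point intersect in $\bC$.
\item The generators of $U$ form a stress-energy tensor $T$ with central charge $c>0$. For a smooth real vector field $f$, the self-adjoint operator $T(f)$ is bounded relative to $L_0$, and it is affiliated with $\cA(I)$ if $f$ is supported in $I$.
\item The modular operator of $(\cA(I),\Omega)$ is $\Delta_I=e^{-2\pi T(f_I)}$, where $f_I=-f_{I'}$ is the M\"obius vector field described below.
\end{itemize}
A \emph{line picture} is an identification $S^1=\bR\cup\{\infty\}$ given by a M\"obius transformation followed by stereographic projection. In a line picture we write vector fields as functions, and
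\[
f_{(a,b)}(y)=\frac{(y-a)(b-y)}{b-a}\,,\qquad f_{(a,\infty)}(y)=y-a\,.
\]
The translation generator $P=T(1)$ is positive and dominated by a multiple of $L_0$.

Our vectors will belong to $\cH\otimes\cK$, with $\cK$ an auxiliary Hilbert space on which the above operators act trivially. A vector has \emph{finite energy} if it lies in $D(L_0^{1/2})$, and is \emph{smooth} if it lies in the domain of all powers of $L_0$. We write $\ev{\,\cdot\,}_\Phi$ for the expectation in a unit vector $\Phi$.

If $\Phi$ is smooth, then $\ev{T(f)}_\Phi=\int f\,t_\Phi\,dy$, with $t_\Phi$ a smooth function that is $O(y^{-4})$ at infinity. For a Lipschitz function $h\ge0$ that is constant near $+\infty$ and near $-\infty$, put
\[
Q_\Phi(h)=\int h^2\,t_\Phi\,dy+\frac{c}{12\pi}\int h'^2\,dy\,.
\]
If $\gamma$ is a diffeomorphism of $\bR$ equal to the identity outside a bounded set, the transformation law of $T$ gives
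\begin{equation}\label{transf}
\ev{P}_{U(\gamma)\Phi}=Q_\Phi\big(\gamma'^{-1/2}\big)\,.
\end{equation}
The Fewster--Hollands inequality \cite[Thm.~4.1]{FH} is
\begin{equation}\label{QEI}
Q_\Phi(h)\ge0\,.
\end{equation}
It is stated there for $h^2$ in the Schwartz space, and extends to our functions by smoothing and a slow cut-off.

\begin{lemma}\label{forms}
Fix a line picture and let $k$ be a real Lipschitz function with compact support. Then

$(i)$ $\ev{T(k)}_\Phi$ extends to a continuous quadratic form on $D(P^{1/2})$, and $\ev{T(k_n)}_\Phi\to0$ if $\|k_n\|_\infty+\|k_n'\|_2\to0$;

$(ii)$ if $k$ vanishes off $I$, then $\ev{T(k)}_\Phi$ depends only on the state induced on $\cA(I)$ by the unit vector $\Phi\in D(P^{1/2})$.
\end{lemma}
\begin{proof}
By \eqref{QEI} with $h=\sqrt{\lambda\pm k}$, we have
\[
|\ev{T(k)}_\Phi|\le\lambda\ev{P}_\Phi+\frac{c}{24\pi\lambda}\|k'\|_2^2\,,\qquad \lambda\ge2\|k\|_\infty\,,\ \lambda>0\,.
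\]
The smooth vectors form a core for $P$, so $(i)$ follows.

By $(i)$, it suffices to prove $(ii)$ for a smooth $k$ with support in $I$. The commutator of $P$ and $T(k)$ is a multiple of $T(k')$, so it is form bounded by $P+1$, as is $T(k)$. By the commutator theorem \cite[Sect.~X.5]{RS}, $T(k)$ is bounded relative to $P$. As the square root is operator monotone, $|T(k)|\le C(P+1)$. Hence the form $\ev{T(k)}_\Phi$ is the mean of the spectral measure of $T(k)$ in $\Phi$, and the spectral projections of $T(k)$ belong to $\cA(I)$.
\end{proof}

By a partition of unity, $\ev{T(f)}_\Psi$ is thus defined for every Lipschitz vector field $f$ on $S^1$ and every $\Psi$ of finite energy. It is continuous in $f$ for the norm of $H^1(S^1)$.

\subsection{Relative entropy and half-sided modular inclusions}

We denote by $S(\psi\|\varphi)$ Araki's relative entropy; our reference is \cite{OP}. Let $\cN$ be a von Neumann algebra, $Z$ a finite-dimensional Hilbert space and $\psi$ a normal state on $\cN\otimes B(Z)$, with restriction $\psi_\cN$ to $\cN$. The \emph{conditional entropy} is
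\[
H(Z|\cN)=-S(\psi\|\psi_\cN\otimes\Tr)\,.
\]
It is at most $\log\dim Z$ in absolute value and does not increase when $\cN$ is enlarged. For a positive normal functional $\varphi$ on $\cN$, we have the chain rule
\begin{equation}\label{chain}
S(\psi\|\varphi\otimes\Tr)=S(\psi_\cN\|\varphi)-H(Z|\cN)\,.
\end{equation}

Now let $\cK=Z\otimes Z^c$ be finite-dimensional and let $\Psi\in\cH\otimes\cK$ be a unit vector. With $\psi$ the state induced by $\Psi$ on $\cA(I)\otimes B(Z)$, we set
\[
S_\Psi(I,Z)=S(\psi\|\omega\otimes\Tr)\,,
\]
and we write $S_\Psi(I)$ if $Z=\bC$. Abbreviating $H(Z|\cA(I))$ to $H(Z|I)$, we have
\begin{equation}\label{SH}
S_\Psi(I,Z)=S_\Psi(I)-H(Z|I)\,.
\end{equation}

The following is the ant formula, as given in \cite[Thm.~1 and Sect.~2.3]{Fa}.

\begin{theorem}\label{ant}
Let $\cM$ be a von Neumann algebra with a cyclic and separating unit vector $\eta$. Let $P\ge0$ be self-adjoint, with $P\eta=0$ and $\cM_x=e^{ixP}\cM e^{-ixP}\subset\cM$ for $x\ge0$. Given a unit vector $\Psi$, let $S(x)$ be the relative entropy of $\Psi$ with respect to $\eta$ on $\cM_x$, and let
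\[
\Theta_\Psi(x)=\inf\big\{\|P^{1/2}\Phi\|^2:\ \Phi\text{ and }\Psi\text{ induce the same state on }\cM_x\big\}\,.
\]
If $S(x_0)<\infty$, then $\Theta_\Psi$ is finite and continuous on $(x_0,\infty)$, and
\[
S(x_1)-S(x_2)=2\pi\int_{x_1}^{x_2}\Theta_\Psi(x)\,dx\,,\qquad x_0\le x_1\le x_2\,.
\]
Moreover, $\Theta_\Psi(x)$ is norm lower semicontinuous in the state induced by $\Psi$ on $\cM_x$.
\end{theorem}

The theorem applies to $x\mapsto S_\Psi((x,\infty),Z)$. Indeed, embedding both $Z$ and $Z^c$ in $\bC^n$, for any large $n$, does not change $S_\Psi(I,Z)$. We may then take $\cM_x=\cA(x,\infty)\otimes B(\bC^n)$ and
\begin{equation}\label{eta}
\eta=\Omega\otimes n^{-1/2}\textstyle\sum_i e_i\otimes e_i\,,
\end{equation}
whose normalisation only adds $\log n$ to the entropies. We shall make such embeddings without further notice.

We need a bound of Bekenstein type. Compare \cite{Lo} for localised states; here the state is arbitrary.

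\begin{proposition}\label{Bek}
In any line picture, and for any unit vector $\Psi\in D(P^{1/2})$,
\[
S_\Psi(a,b)\le2\pi(b-a)\ev{P}_\Psi\,,\qquad -\infty<a<b<\infty\,.
\]
\end{proposition}
\begin{proof}
Put $\cN=\cA(a,b)$, $\cM=\cA(a,\infty)$ and $\cM_1=\cA(b,\infty)$, and let $\sigma$ be the vacuum modular group of $\cM$. For $t\ge0$ we have $\sigma_t(\cN)\subset\cN$ and $\sigma_{-t}(\cM_1)\subset\cM_1$. Fix $v=v^*\in\cN$ and let $\varphi$ be Araki's perturbation of $\omega|_\cM$ by $v$ \cite[Ch.~12]{OP}. Thus $S(\psi\|\varphi)=S(\psi\|\omega)-\psi(v)$ for the normal states $\psi$ of $\cM$, and
\[
\log\varphi(1)=\sup_\psi\big\{\psi(v)-S(\psi|_\cM\|\omega|_\cM)\big\}\le\sup_\psi\big\{\psi(v)-S(\psi|_\cN\|\omega|_\cN)\big\}=:\kappa(v)\,.
\]
By its Dyson expansion, the cocycle $(D\varphi:D\omega)_{-t}$ lies in the algebra generated by the $\sigma_{-r}(v)$, $0\le r\le t$. So it lies in $\sigma_{-t}(\cN)$, which commutes with $\sigma_{-t}(\cM_1)$. Therefore $\sigma^\varphi_{-t}=\sigma_{-t}$ on $\cM_1$, and $\varphi(x)=\varphi(\sigma_{-t}(x))$ for $x\in\cM_1$, $t\ge0$. As $t\to\infty$, $\sigma_{-t}(x)$ tends weakly to $\omega(x)1$. We conclude that $\varphi=\varphi(1)\omega$ on $\cM_1$.

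Suppose now that $\Psi\in\cH$ and $S_\Psi(a,\infty)<\infty$. The monotonicity of the relative entropy with respect to $\varphi$ gives
\[
S_\Psi(a,\infty)-\ev{v}_\Psi\ge S_\Psi(b,\infty)-\log\varphi(1)\,.
\]
So, by Theorem \ref{ant},
\begin{equation}\label{hP}
\ev{v}_\Psi-\kappa(v)\le S_\Psi(a,\infty)-S_\Psi(b,\infty)\le2\pi(b-a)\ev{P}_\Psi\,.
\end{equation}
The entropy $S_\Psi(a,\infty)$ is finite if $\Psi\in\cM'\Omega$. This space is dense in $\cH$ and is mapped into itself by $\int g(t)e^{itP}dt$, $g\in C_0^\infty(-\infty,0)$, so it contains a core for $P^{1/2}$. Hence the outer inequality in \eqref{hP} holds for all unit vectors in $D(P^{1/2})$, and then also on $\cH\otimes\cK$. The relative entropy is convex and lower semicontinuous, so $S_\Psi(a,b)=\sup_v\{\ev{v}_\Psi-\kappa(v)\}$, and the result follows.
\end{proof}

Every interval is bounded in some line picture. So $S_\Psi(I,Z)$ is finite for all $I$ if $\Psi$ has finite energy, and by Theorem \ref{ant} it is $C^1$ in the left endpoint of $I$. We now estimate this derivative by using diffeomorphisms to produce trial vectors in the ant formula.

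\begin{lemma}\label{trial}
Let $\Phi$ be a smooth unit vector and $x<q$. Let $h\ge0$ be a Lipschitz function that is equal to $1$ outside a bounded set, is equal to $(q-y)/(q-x)$ for $y\in[x,q]$, and vanishes on a right neighbourhood of $q$. Then
\[
-\partial_xS_\Phi((x,q),Z)\le2\pi Q_\Phi(h)\,.
\]
\end{lemma}
\begin{proof}
We pass to the line picture with coordinate $w=1/(q-y)$. The interval becomes $(w_0,\infty)$, with $w_0=1/(q-x)$, and the vector field $h^2$ becomes $\tilde h^2$, with $\tilde h(w)=|w|\,h(q-1/w)$. The function $\tilde h$ is Lipschitz, equals $w_0$ on $[w_0,\infty)$ and vanishes near $-\infty$. We have
\[
\tilde h'(w)^2\,dw=\Big(h'(y)^2+\frac{d}{dy}\frac{h(y)^2}{q-y}\Big)dy\,,
\]
and $h^2/(q-y)$ vanishes at $q$ and at infinity. So $Q_\Phi(h)$ equals $Q_\Phi(\tilde h)$, computed in the new picture. Since $dw/dy=w_0^2$ at $y=x$, it suffices to show that $\Theta_\Phi(w_0)\le Q_\Phi(g)$, where $g=\tilde h/w_0$.

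On $[-n,\infty)$, choose smooth functions $g_n>0$ that equal $1$ on $[w_0,\infty)$ and $1/n$ on $[-n,1-n]$, with $g_n-g\to0$ uniformly and $g_n'-g'\to0$ in $L^2$. Continue $g_n$ to the left as follows: it rises to $2$ over a length $n$, stays at $2$ along a plateau, and descends to its final value $1$ over a length $n$, the slopes being $O(1/n)$. For large $n$, the length of the plateau can be chosen so that $\int(g_n^{-2}-1)\,dw=0$. Then $g_n^{-2}=\gamma_n'$ for a diffeomorphism $\gamma_n$ that is the identity on $[w_0,\infty)$ and near $-\infty$. As $U(\gamma_n)$ commutes with $\cA(w_0,\infty)$, eq.~\eqref{transf} gives $\Theta_\Phi(w_0)\le Q_\Phi(g_n)$. Finally, $Q_\Phi(g_n)\to Q_\Phi(g)$ because $t_\Phi$ is integrable.
\end{proof}

\subsection{The vacuum-subtracted entropy}

Let $\Psi\in\cH\otimes\cK$ be a unit vector of finite energy, with $\cK$ finite-dimensional. The vector field $f_I\chi_I$ is Lipschitz, so we may define
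\[
K_\Psi(I)=2\pi\ev{T(f_I\chi_I)}_\Psi\,,\qquad \Sigma_\Psi(I,Z)=K_\Psi(I)-S_\Psi(I,Z)\,.
\]
For fixed $I$ and $Z$, Lemma \ref{forms} and Proposition \ref{Bek} give
\begin{equation}\label{lin}
|K_\Psi(I)|+|S_\Psi(I,Z)|\le C\big(1+\ev{L_0}_\Psi\big)\,.
\end{equation}
As one expects for a pure state, complementary systems have the same entropy. This is a form of the sum rule of \cite{Wa,CF}.

\begin{lemma}\label{sum}
$\Sigma_\Psi(I,Z)=\Sigma_\Psi(I',Z^c)$.
\end{lemma}
\begin{proof}
We use the vector \eqref{eta}, whose modular operator for $\cA(I)\otimes B(\bC^n)$ is $\Delta=\Delta_I\otimes1$. Let $S$, $S'$ be the relative entropies of $\Psi$ with respect to $\eta$ on this algebra and on its commutant. Let $u_t$, $u'_t$ be the corresponding Connes cocycles of the state of $\eta$ with respect to that of $\Psi$. They are partial isometries, and $\Delta^{it}\Psi=u_tu'_{-t}\Psi$, see \cite[Sect.~2.2]{Fa}. As $S$ and $S'$ are finite, \cite[Thm.~5.7]{OP} gives
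\[
\ev{u_t}_\Psi=1-itS+o(t)\,,\qquad\ev{u'_{-t}}_\Psi=1+itS'+o(t)\,.
\]
In particular, $\|u_t^*\Psi-\Psi\|^2$ and $\|u'_{-t}\Psi-\Psi\|^2$ are $o(t)$. Hence
\[
\ev{\Delta^{it}}_\Psi=(u_t^*\Psi,u'_{-t}\Psi)=1-it(S-S')+o(t)\,.
\]
Since $|T(f_I)|\le C(L_0+1)$, the left hand side is also $1-2\pi it\ev{T(f_I)}_\Psi+o(t)$. So $S-S'=2\pi\ev{T(f_I)}_\Psi=K_\Psi(I)-K_\Psi(I')$.
\end{proof}

\subsection{Strong subadditivity}

From now on we fix a line picture. We take $\cK=X\otimes Y$ and identify a subset $Z$ of $\{X,Y\}$ with the tensor product of its members. For an interval with finite endpoints, possibly containing $\infty$, we put
\[
s((p,q),Z)=\Sigma_\Psi((p,q),Z)+\frac c6\log|p-q|\,,
\]
and we omit $Z$ if it is empty. By Lemma \ref{sum},
\begin{equation}\label{pure}
s((p,q),Z)=s((q,p),Z^c)\,.
\end{equation}

\begin{theorem}\label{SSA}
Let $\Psi$ be a unit vector of finite energy and let $p,p',q',q$ be distinct finite points of $S^1$ in positive cyclic order. For all $Z_1,Z_2\subset\{X,Y\}$ we have
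\[
s((p,q'),Z_1)+s((p',q),Z_2)\ \ge\ s((p,q),Z_1\cup Z_2)+s((p',q'),Z_1\cap Z_2)\,.
\]
\end{theorem}
\begin{proof}
Put $Z=Z_1\cup Z_2$. By \eqref{chain} and the monotonicity of the conditional entropy of $Z_1\setminus Z_2$,
\[
s((p',q'),Z_1)-s((p',q'),Z_1\cap Z_2)\ \ge\ s((p',q),Z)-s((p',q),Z_2)\,.
\]
So it is enough to prove that
\begin{equation}\label{mono}
s((p,q'),Z_1)-s((p',q'),Z_1)\ \ge\ s((p,q),Z)-s((p',q),Z)\,.
\end{equation}
The logarithms in \eqref{mono} combine into the logarithm of a cross ratio, and $\Sigma$ does not depend on the line picture. We may therefore work in a picture with $q=\infty$. There \eqref{mono} reads
\[
F(p')-F(p)\le\frac c6\log\frac{q'-p}{q'-p'}\,,\qquad F(x)=\Sigma_\Psi((x,q'),Z_1)-\Sigma_\Psi((x,\infty),Z)\,.
\]
We shall show that $F$ is $C^1$ for $x<q'$, with $F'(x)\le c/(6(q'-x))$.

Let $h_x$ be equal to $1$ on $(-\infty,x]$, affine on $[x,q']$ and zero on $[q',\infty)$. We have
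\[
\partial_x\big(f_{(x,q')}\chi_{(x,q')}-f_{(x,\infty)}\chi_{(x,\infty)}\big)=1-h_x^2\,.
\]
The right hand side is a Lipschitz vector field on $S^1$, continuous in $x$ for the $H^1$ norm. So
\begin{equation}\label{dK}
\partial_x\big(K_\Psi(x,q')-K_\Psi(x,\infty)\big)=2\pi\ev{T(1-h_x^2)}_\Psi\,.
\end{equation}

Now fix $x$ and $\eps>0$. By Theorem \ref{ant}, there is a vector $\Phi\in D(P^{1/2})$ that induces the same state as $\Psi$ on $\cA(x,\infty)\otimes B(Z)$ and satisfies
\[
2\pi\ev{P}_\Phi\le-\partial_xS_\Psi((x,\infty),Z)+\eps\,.
\]
For large $R$, let $h$ be equal to $h_x$ on $(-\infty,R]$, affine on $[R,2R]$ and equal to $1$ on $[2R,\infty)$. Then $k_R=h^2-1$ vanishes off $[x,2R]$. Choose smooth unit vectors $\Phi_n$ that converge to $\Phi$ in the graph norm of $P^{1/2}$. By Lemma \ref{trial},
\[
-\partial_xS_{\Phi_n}((x,q'),Z_1)\le2\pi\ev{P}_{\Phi_n}+2\pi\ev{T(k_R)}_{\Phi_n}+\frac c6\Big(\frac1{q'-x}+\frac1R\Big)\,.
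\]
The states induced by $\Phi_n$ on $\cA(x,q')\otimes B(Z_1)$ converge in norm to the state induced by $\Psi$. We apply the lower semicontinuity in Theorem \ref{ant} to the left hand side. On the right hand side, Lemma \ref{forms} gives $\ev{T(k_R)}_{\Phi_n}\to\ev{T(k_R)}_\Phi=\ev{T(k_R)}_\Psi$. Then we let $\eps\to0$ and $R\to\infty$, noting that $k_R\to h_x^2-1$ in $H^1(S^1)$. The result is
\[
-\partial_xS_\Psi((x,q'),Z_1)\le-\partial_xS_\Psi((x,\infty),Z)+2\pi\ev{T(h_x^2-1)}_\Psi+\frac{c}{6(q'-x)}\,.
\]
Adding \eqref{dK}, we get the bound on $F'$.
\end{proof}

The \emph{squashed entanglement} of a state $\rho$ on $X\otimes Y$ is
\[
\Esq(\rho)=\frac12\inf\big\{H(X|\cN)+H(Y|\cN)-H(XY|\cN)\big\}\,,
\]
where the infimum is over the extensions of $\rho$ to $\cN\otimes B(X\otimes Y)$, with $\cN$ finite-dimensional \cite{CW}. By the martingale convergence of the relative entropy, we may allow any hyperfinite $\cN$. The function $\Esq$ is convex, continuous and non-increasing under LOCC. It dominates the distillable entanglement, which in turn dominates the coherent information $-H(X|Y)$ \cite{CW,AF,DW}.

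\begin{theorem}\label{low}
Let $A=(a,b)$ be a bounded interval of length $\ell$. Let $\Psi\in\cH\otimes X\otimes Y$ be a unit vector of finite energy and $\rho$ its state on $X\otimes Y$. Then
\[
\Esq(\rho)\le\Sigma_\Psi(A,X)+\frac c6\log\frac{2\ell}{\delta}+6\pi\delta\ev{P}_\Psi+\frac c{18}\,,\qquad 0<\delta\le\ell/2\,.
\]
\end{theorem}
\begin{proof}
We may assume $\delta<\ell/2$. Write $a_\pm=a\pm\delta$ and $b_\pm=b\pm\delta$. Theorem \ref{SSA} gives
\begin{align*}
s((a_-,a_+),XY)+s((a,b),X)&\ge s((a_-,b),XY)+s((a,a_+),X)\,,\\
s(b_-,b_+)+s(b,a_-)&\ge s(b_-,a_-)+s(b,b_+)\,,\\
s((b,a),Y)+s((a_-,b_-),XY)&\ge s((b,b_-),XY)+s((a_-,a),Y)\,.
\end{align*}
We add these inequalities. By \eqref{pure}, the first term on the right of each of the first two lines cancels the second term on the left of the next line. Moreover $s((b,a),Y)=s(A,X)$ and $s((b,b_-),XY)=s(b_-,b)$. Using \eqref{SH}, we obtain
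\[
2s(A,X)\ge G(a)+G(b)+H\big(X|(a,a_+)\big)+H\big(Y|(a_-,a)\big)-H\big(XY|(a_-,a_+)\big)\,,
\]
where $G(a)=s(a_-,a)+s(a,a_+)-s(a_-,a_+)$, and similarly for $G(b)$. Conditioning the first two entropies on the larger interval $(a_-,a_+)$ does not increase them, so
\begin{equation}\label{GG}
2s(A,X)\ge G(a)+G(b)+2\Esq(\rho)\,.
\end{equation}

It remains to estimate
\[
G(a)=\frac c6\log\frac\delta2+2\pi\ev{T(k)}_\Psi-S_\Psi(a_-,a)-S_\Psi(a,a_+)+S_\Psi(a_-,a_+)\,.
\]
Here $k(y)=-(\delta-|y-a|)^2/2\delta$ on $[a_-,a_+]$ and $k=0$ elsewhere. The function $h=\sqrt{\delta+k}$ satisfies
\[
\int h'^2\,dy=\frac12\int_0^1\frac{r^2\,dr}{1-r^2/2}\le\frac13\,,
\]
so \eqref{QEI} and Lemma \ref{forms} give $2\pi\ev{T(k)}_\Psi\ge-2\pi\delta\ev{P}_\Psi-c/18$. By Proposition \ref{Bek} and the positivity of $S_\Psi(a_-,a_+)$,
\[
G(a)\ge\frac c6\log\frac\delta2-6\pi\delta\ev{P}_\Psi-\frac c{18}\,.
\]
The same holds for $G(b)$. As $s(A,X)=\Sigma_\Psi(A,X)+\frac c6\log\ell$, the theorem follows from \eqref{GG}.
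\end{proof}

\section{Entanglement extraction from the vacuum}\label{Ext}

We now turn to the operational problem. Alice controls the algebra of a bounded interval $A=(a,b)$ of length $\ell$, and Bob controls the algebra of $B=A'$. We first prove the bound \eqref{main} and then test it on examples.

\subsection{Protocols and their cost}

Alice and Bob hold finite-dimensional ancillas $X$ and $Y$, on which all operations are free of energy. An \emph{instrument} of Alice is a countable family of operators $V_i\in\cA(A)\otimes B(X)$ with $\sum_iV_i^*V_i=1$. It takes a unit vector $\Psi$ to the vector $\Psi_i=V_i\Psi/\|V_i\Psi\|$ with probability $p_i=\|V_i\Psi\|^2$. The instruments of Bob are defined likewise in $\cA(B)\otimes B(Y)$.

\begin{definition}
A \emph{protocol} starts from $\Omega\otimes\xi_X\otimes\xi_Y$, with $\xi_X$, $\xi_Y$ unit vectors, and has finitely many rounds. In each round one party applies an instrument, chosen according to the previous outcomes, and announces the outcome. The protocol is \emph{regular} if the mean value of $L_0$ is finite after each round. Its \emph{cost} $E$ is the mean value of $P$ at the end, and its \emph{output} $\rho$ is the mean final state on $X\otimes Y$.
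\end{definition}

Forgetting outcomes or discarding part of an ancilla does not increase $\Esq$ and does not change the cost. So we lose nothing by keeping all the branches pure.

\begin{lemma}\label{locc}
In a regular protocol, the mean value of $\Sigma_\Psi(A,X)$ over the final vectors $\Psi$ is at most zero.
\end{lemma}
\begin{proof}
All the means converge absolutely by \eqref{lin}, and $\Sigma_\Psi(A,X)=0$ for the initial vector. Suppose that Bob acts on $\Psi$. On $\cA(A)\otimes B(X)$, the state of $\Psi$ is the average of the states of the $\Psi_i$. By Lemma \ref{forms}, applied to $\bigoplus_i\sqrt{p_i}\,\Psi_i$, we have $\sum_ip_iK_{\Psi_i}(A)=K_\Psi(A)$. By convexity and lower semicontinuity, $\sum_ip_iS_{\Psi_i}(A,X)\ge S_\Psi(A,X)$. Hence
\[
\sum_ip_i\Sigma_{\Psi_i}(A,X)\le\Sigma_\Psi(A,X)\,.
\]
If Alice acts, the same argument applies to $\Sigma_\Psi(B,Y)$, which equals $\Sigma_\Psi(A,X)$ by Lemma \ref{sum}.
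\end{proof}

\begin{theorem}\label{cost}
Let $\cA$ be a conformal net with central charge $c$. The output $\rho$ of any regular protocol of cost $E$ satisfies
\[
\Esq(\rho)\le\frac c6\log\Big(1+\frac{18\pi\ell E}{c}\Big)+\frac c2\,.
\]
\end{theorem}
\begin{proof}
We average Theorem \ref{low} over the final vectors. By the convexity of $\Esq$ and Lemma \ref{locc},
\[
\Esq(\rho)\le\frac c6\log\frac{2\ell}\delta+6\pi\delta E+\frac c{18}\,,\qquad0<\delta\le\ell/2\,.
\]
Choose $\delta^{-1}=2/\ell+36\pi E/c$. Then $2\ell/\delta=4(1+18\pi\ell E/c)$ and $6\pi\delta E\le c/6$. Since $\frac16\log4+\frac16+\frac1{18}<\frac12$, the theorem follows.
\end{proof}

\begin{corollary}\label{epr}
A regular protocol that produces $m$ EPR pairs with fidelity at least $1-\eps$ has cost
\[
E\ge\frac{c}{18\pi\ell}\Big(e^{-3}\,2^{6m_\eps/c}-1\Big)\,,
\]
where $m_0=m$, and $m_\eps=(1-2\eps)m-1$ for $\eps>0$.
\end{corollary}
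\begin{proof}
Twirling is an LOCC operation that makes the state of the $m$ pairs isotropic and preserves its fidelity. After twirling, $H(Y)=m\log2$ and $H(XY)\le(1+2\eps m)\log2$, with $H(XY)=0$ if $\eps=0$. So $\Esq(\rho)\ge m_\eps\log2$, and Theorem \ref{cost} applies.
\end{proof}

\subsection{Local operations without communication}

In entanglement harvesting and embezzlement, each party acts once and independently of the other. Including the outcomes in the auxiliary spaces, Alice's operation is an isometry $V:\cH\to\cH\otimes\cK_1$ with matrix entries in $\cA(A)$. Bob's operation is an isometry $V':\cH\to\cH\otimes\cK_2$ with entries in $\cA(B)$. The energies of two such operations add when they are finite \cite[Sect.~2.3]{Fa}. We show that infinite energies cannot cancel.

\begin{proposition}\label{auto}
If $\Psi=VV'\Omega$ has finite energy, then so have $V\Omega$ and $V'\Omega$. Hence Theorem \ref{cost} holds for every protocol without communication whose final conformal energy is finite.
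\end{proposition}
\begin{proof}
In this proof we use a line picture with $A=(0,\infty)$, and we put $E=\ev{P}_\Psi$. Let $\mu$, $\mu'$ be the spectral measures of $P$ in $V\Omega$, $V'\Omega$, and let $\nu=\mu+\mu'$. Write $V_t=e^{itP}Ve^{-itP}$, and similarly $V'_t$. For $t\ge0$, the entries of $V_t$ are in $\cA(A)$ and those of $V'_{-t}$ are in $\cA(B)$. The vector $\xi_t=VV'_{-t}\Omega$ satisfies $e^{itP}\xi_t=V_tV'\Omega$, so
\[
(\Psi,e^{itP}\xi_t)=\int e^{itp}d\mu(p)\,,\qquad(\Psi,\xi_t)=\int e^{-itp}d\mu'(p)\,.
\]
The difference of these two numbers is
\[
(\Psi,(e^{itP}-1)\Psi)+((e^{-itP}-1)\Psi,\xi_t-\Psi)\,.
\]
Now $\|(e^{-itP}-1)\Psi\|^2\le2tE$ and $\|\xi_t-\Psi\|^2=2\int(1-\cos tp)\,d\mu'$. Taking imaginary parts, we get
\[
\int\sin tp\,d\nu\le tE+2\Big(tE\int(1-\cos tp)\,d\nu\Big)^{1/2}\,.
\]
We average with the weight $\tau^{-1}e^{-t/\tau}dt$ and use the Schwarz inequality:
\[
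\int\frac{\tau p}{1+\tau^2p^2}\,d\nu\le\tau E+2\Big(\tau E\int\frac{\tau^2p^2}{1+\tau^2p^2}\,d\nu\Big)^{1/2}\,.
\]
Put $N(\tau)=\int\arctan(\tau p)\,d\nu$. Since $r^2/(1+r^2)\le\arctan r$ for $r\ge0$, we have $N'\le E+2(EN/\tau)^{1/2}$. If $E=0$, this forces $N=0$. Otherwise it gives
\[
\frac d{d\tau}(N+\tau E)^{1/2}\le(2E/\tau)^{1/2}\,.
\]
In either case $N(0+)=0$ yields $N(\tau)\le7\tau E$. By Fatou's lemma, $\int p\,d\nu\le7E$.

Thus $V\Omega$ and $V'\Omega$ lie in $D(P^{1/2})$. Exchanging $A$ and $B$, we get the same for the generator of the translations that fix the other endpoint. The sum of the two generators is essentially self-adjoint on the smooth vectors, and is conjugate to a positive multiple of $L_0$ by a M\"obius transformation. So their form sum has form domain $D(L_0^{1/2})$, which proves the statement.
\end{proof}

\subsection{Examples of extraction protocols}

Following \cite{BCFO}, we define the \emph{accessible entanglement} $\Ent(E)$ as the supremum of $\Esq(\rho)$ over the regular protocols of cost at most $E$. By covariance, it depends on $A$ and $E$ only through $\ell E$. Theorem \ref{cost} gives
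\[
\limsup_{E\to\infty}\frac{\Ent(E)}{\log E}\le\frac c6\,.
\]
The lower bounds below are bounds on the coherent information. So they remain true if $\Esq$ is replaced by the distillable entanglement. They rely on the subadditivity of the conditional entropy,
\begin{equation}\label{sub}
-H(X_1\cdots X_n|Y_1\cdots Y_n)\ge-\textstyle\sum_jH(X_j|Y_j)\,.
\end{equation}
We describe an instrument that acts on a fresh ancilla by operators $\cH\to\cH\otimes X$. The modular operator and conjugation of $(\cA(A),\Omega)$ are denoted by $\Delta$ and $\mathcal J$.

\medskip\noindent
{\bf Arbitrary conformal nets.}
Here we extract one pair of qubits at a fixed scale, and repeat the operation at smaller and smaller scales by means of the modular group.

\begin{proposition}\label{any}
For every conformal net, $\liminf_{E\to\infty}\Ent(E)/\log E>0$. Moreover, for every $\eps>0$ there is $K$ such that, for large $m$, some regular protocol produces $m$ EPR pairs with fidelity at least $1-\eps$ and cost at most $e^{Km}$.
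\end{proposition}
\begin{proof}
Fix a small $\theta>0$. By the Connes--St\o rmer theorem \cite{CS}, there are $2\times2$ matrix units $e_{kl}\in\cA(A)$ such that $\omega|_{\cA(A)}$ is as close as we wish to a product of the trace on these matrices with a state on their relative commutant. Then $\Omega$ is close to the vector representing this product in the natural cone. That vector is maximally entangled for the two qubits generated by the $e_{kl}$ and by the $\mathcal Je_{kl}\mathcal J$. So the isometries $\sum_ke_{0k}\otimes|k\rangle$ and $\sum_k\mathcal Je_{0k}\mathcal J\otimes|k\rangle$ produce an EPR pair with fidelity greater than $1-\theta$.

Consider the operators that are norm smooth under the M\"obius group and localised in a relatively compact subinterval of $A$. They form a strongly dense $*$-subalgebra of $\cA(A)$. By Kaplansky's theorem, we may approximate Alice's isometry strongly by an operator $W_0$ with entries in this subalgebra and $\|W_0\|<1$. We complete $W_0$ to an instrument with $W_1=(1-W_0^*W_0)^{1/2}\otimes|0\rangle$, which is again smooth and localised. We do the same for Bob. We obtain smooth isometries $W$, $W'$, localised in intervals $I_0\Subset A$, $I_1\Subset B$, that still produce an EPR pair with fidelity greater than $1-\theta$.

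Choose $t_0>0$ so that the images of $I_0$ and $I_1$ under the modular flow at times $jt_0$, $j\in\mathbb Z$, are pairwise disjoint. Let Alice apply the isometries $W^{(j)}=\Delta^{ijt_0}W\Delta^{-ijt_0}$, $1\le j\le n$, each with its own ancilla, and let Bob do likewise. These operations commute, so each of the $n$ pairs has the same state as before. If $\theta$ is small enough, \eqref{sub} gives $-H(X|Y)\ge n/2$.

The operator $\Delta^{-it}L_0\Delta^{it}$ is a combination of three fixed M\"obius generators with coefficients $O(e^{2\pi|t|})$. Hence $\|[L_0,W^{(j)}]\|\le Ce^{2\pi jt_0}$, and similarly for $W'$. By the Leibniz rule and $L_0\Omega=0$, the mean conformal energy is at most $C'e^{2\pi nt_0}$ after each round. This proves the first statement.

For the second one, suppose that the $n$ pairs were measured in the Bell basis. By Markov's inequality, more than $n/25$ of them would be wrong with probability at most $25\theta$. For large $n$, there is a stabiliser code that encodes at least $n/6$ qubits and corrects $n/25$ errors \cite{CaS}. Used as a one-way purification protocol \cite{BDSW}, it acts only on the ancillas and is exact on the span of the Bell vectors with at most $n/25$ errors. It therefore yields $\lfloor n/6\rfloor$ EPR pairs, with a fidelity that tends to $1$ as $\theta\to0$, uniformly in $n$.
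\end{proof}

Together with Corollary \ref{epr}, this shows that the cost of $m$ EPR pairs at fixed fidelity $1-\eps$, $0<\eps<1/2$, is exponential in $m$ for every conformal net.

\medskip\noindent
{\bf The $U(1)$-current.}
This net has $c=1$ and is generated by a free current $J$ \cite{BMT}. On $A$ we use the coordinate $u=\log\frac{y-a}{b-y}$, in which $f_A=\partial_u$. For complex test functions $F$, $G$ of $u$, we have
\[
[J(F)^*,J(G)]=i\int\bar FG'\,du\,,\qquad(J(F)\Omega,J(G)\Omega)=\int\frac{\lambda}{1-e^{-2\pi\lambda}}\,\overline{\hat F(\lambda)}\,\hat G(\lambda)\,d\lambda\,,
\]
where $\hat F(\lambda)=(2\pi)^{-1/2}\int F(u)e^{i\lambda u}du$. The operator $\Delta$ acts on $J(F)\Omega$ by multiplying $\hat F$ by $e^{-2\pi\lambda}$.

\begin{proposition}\label{U1}
For the $U(1)$-current net, $\lim_{E\to\infty}\Ent(E)/\log E=1/6$.
\end{proposition}
\begin{proof}
Fix $\theta>0$, a compact interval $\Lambda\subset(0,\infty)$ and an integer $N$. Choose a real $\chi\in C_0^\infty(\bR)$, supported in $|r|\le(1+\theta)/2$, with $\sum_{n\in\mathbb Z}\chi(r+n)^2=1$. For large $L$ and for the integers $j$ such that $\lambda_j=2\pi j/L\in\Lambda$, put
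\[
F_j(u)=(L\lambda_j)^{-1/2}\chi(u/L)\,e^{-i\lambda_ju}\,,\qquad b_j=J(F_j)^*\,,\qquad b'_j=\mathcal Jb_j\mathcal J\,.
\]
For every integer $n$ we have $\int\chi^2e^{2\pi inr}dr=\delta_{n0}$, and so $\int\chi\chi'e^{2\pi inr}dr=0$. It follows that $[b_j,b_k^*]=\delta_{jk}$ and $[b_j,b_k]=0$. Thus the $b_j$ are independent canonical modes of Alice, and the $b'_j$ are independent canonical modes of Bob.

Let $e_{mn}$ be the matrix units of $b_j$ in the number basis. Alice transfers this mode to an ancilla $X_j=\bC^N$ with the instrument consisting of $\sum_{m<N}e_{0m}\otimes|m\rangle$ and of the operators $e_{0m}\otimes|0\rangle$, $m\ge N$. She does so for every $j$, and Bob does the same with the $b'_j$.

We first compute the yield. As $L\to\infty$, the measure $\lambda_j|\hat F_j|^2d\lambda$ concentrates at $\lambda_j$ with total mass one, and the transform of $\bar F_j$ concentrates at $-\lambda_j$. Put $q_j=e^{-2\pi\lambda_j}$. Since $b'_j\Omega=\Delta^{1/2}b_j^*\Omega$, we have, uniformly in $j$,
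\[
\omega(b_jb_j^*)=\omega(b'_j{b'_j}^{\!*})=\frac1{1-q_j}+o(1)\,,\qquad\omega(b_jb'_j)=\frac{\sqrt{q_j}}{1-q_j}+o(1)\,,
\]
while $\omega(b_j^2)$ and $\omega(b_j^*b'_j)$ tend to zero. So the Gaussian state of the pair $b_j,b'_j$ approaches in norm the pure state $\sqrt{1-q_j}\sum_mq_j^{m/2}|m,m\rangle$. Its entanglement entropy is $g(2\pi\lambda_j)$, where
\[
g(t)=\frac{t}{e^t-1}-\log(1-e^{-t})\,,\qquad\int_0^\infty g(t)\,dt=\frac{\pi^2}3\,.
\]
The transfer turns this pure state into a mixture of its truncation with $|0,0\rangle$, the latter with weight $q_j^N$. As $N\to\infty$, the coherent information of the mixture tends to $g(2\pi\lambda_j)$, uniformly for $\lambda_j\in\Lambda$. By \eqref{sub}, if $\Lambda$ and then $N$ are large enough, we have for all large $L$
\begin{equation}\label{yield}
-H(X|Y)\ge(1-\theta)\frac L{2\pi}\int_0^\infty g(2\pi\lambda)\,d\lambda=(1-\theta)\frac L{12}\,.
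\end{equation}

We now estimate the cost. Let $\beta_1,\dots,\beta_M$ be the modes acted upon in the first round, or in both rounds; thus $M=O(L)$. On average, the effect on the field is to exchange these modes with auxiliary modes $d_k$ in their Fock vacuum. We have $L_0=\sum_{n\ge1}J_n^*J_n$, where the $J_n$ are the Fourier modes of the current on $S^1$, and $J_n\Omega=0$. The exchange replaces $J_n$ by
\[
J_n+\sum_k\Big([\beta_k,J_n](d_k^*-\beta_k^*)-[\beta_k^*,J_n](d_k-\beta_k)\Big)\,.
\]
The norms of $\beta_k\Omega$ and $\beta_k^*\Omega$ are bounded uniformly in $k$ and $L$. By the Schwarz inequality, the mean value of $L_0$ is at most
\[
CM\sum_k\sum_{n\ge1}\Big(|[\beta_k,J_n]|^2+|[\beta_k^*,J_n]|^2\Big)\,.
\]
With $\phi$ the angle on $S^1$, the commutators for the mode $b_j$ are Fourier coefficients of $\partial_\phi F_j$ and of its conjugate, up to a constant. Now $du/d\phi\le Ce^{|u|}$, and $\int|F_j'(u)|^2du$ is bounded, so
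\[
\int|\partial_\phi F_j|^2\,d\phi=\int|F_j'(u)|^2\,\frac{du}{d\phi}\,du\le Ce^{(1+\theta)L/2}\,.
\]
The same holds for Bob's modes by reflection. Hence the protocol is regular, with cost at most $CL^2e^{(1+\theta)L/2}$. By \eqref{yield}, $\liminf\Ent(E)/\log E\ge(1-\theta)/(6(1+\theta))$. We let $\theta\to0$ and conclude by Theorem \ref{cost}.
\end{proof}

\medskip\noindent
{\bf Lattice nets.}
Suppose that $\cA$ contains the $r$-th tensor power of the $U(1)$-current net as a covariant subnet, and that $c=r$. This is the case for the net of an even lattice of rank $r$, hence for the simply laced loop group nets at level one. Running the above protocol for each current multiplies both the yield and the cost by $r$. So
\[
\lim_{E\to\infty}\frac{\Ent(E)}{\log E}=\frac c6
\]
for all these nets, and the coefficient of the logarithm in Theorem \ref{cost} cannot be lowered.

\medskip\noindent
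{\bf Two-dimensional theories.}
Consider the product of a left and a right chiral net, both with central charge $c_0$; the derivatives of the massless scalar field give an example with $c_0=1$. The algebra of a time-zero interval is the product of the algebras of two chiral intervals of the same length, and the Hamiltonian is the sum of the two translation generators. After a translation of one factor, we are in the setting of Theorem \ref{cost} with $c=2c_0$. So the cost of $m$ EPR pairs is at least of order $2^{3m/c_0}/\ell$. The prediction of \cite{BCFO} is $2^{6m/c_0}$ for a single entangling point, and an interval has two of them.

\end{document}
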